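\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Lg}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[Pure play with Nash probabilities]{Regularized Learning under Uncertainty:\\ Pure Play with Nash Probabilities}
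\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In zero-sum games, follow-the-regularized-leader with a constant learning rate can cycle or diverge, and noise is known to drive it away from mixed equilibria. We show that the \emph{law} of play nevertheless converges to Nash equilibrium. Take any finite zero-sum game with a unique equilibrium, any regularizer, any step-size, and any positive level of Gaussian payoff noise. Then each player's strategy at time $t$ converges in distribution to a random pure strategy, and each pure strategy occurs with exactly its equilibrium probability. No time-averaging is involved. More generally, in null-monotone games on compact convex sets that satisfy an error bound, the Nash gap of the mean last iterate is $O(t^{-1/2}\log t)$ in continuous time and $O(t^{-1/4+\eps})$ in discrete time. If there is an interior equilibrium, the continuous-time rate is $O(t^{-1/2})$, which is sharp. In that case the joint law of play also converges, to a limit that depends neither on the initial condition nor, for the usual regularizers of finite games, on the regularizer or the noise level. The proofs exploit an approximate scaling symmetry whose defect is controlled by entropy production.
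\end{abstract}

\maketitle

\section{Introduction}

Consider players who face the same zero-sum game over and over, and who proceed as follows:
\begin{enumerate}
\item Each player turns a vector of cumulative payoff scores into a strategy, by means of a regularized best response.
\item Each player observes a noisy estimate of their payoff vector.
\item The estimate is added to the scores, with a weight that does not change over time.
\end{enumerate}
This is ``follow-the-regularized-leader'' (FTRL) with a constant learning rate, a family that contains exponential weights and lazy projected gradient ascent \cite{SS11}. What is known about its day-to-day behavior around a mixed equilibrium is largely negative. Without noise, it is recurrent in continuous time \cite{MPP18} and moves away from equilibrium in discrete time \cite{BP18,CP19}. With noise, it drifts toward the boundary of the strategy space \cite{BNP21,CLM25}.

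Lotidis, Mertikopoulos, Bambos and Blanchet \cite{LMBB25} asked for the long-run distribution of this process. In strongly monotone games, they showed that it concentrates near equilibrium. In \emph{null-monotone} games, the class that contains zero-sum games, they showed that it escapes from interior equilibria and has no limit density. This does not say whether the law of play has a limit, or how it divides its mass. We therefore ask:
\begin{center}\itshape
If the process is stopped at a large, fixed time,\\ with what probability is each action being played?
\end{center}

\para{Our results in the context of related work}
The answer is: \emph{with its Nash equilibrium probability.} The strategy at time $t$ is nearly pure, but which pure strategy it is close to is random, and the mixture that results is an equilibrium strategy. Noise thus purifies the equilibrium, in the spirit of Harsanyi \cite{Har73}. Specifically:
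\begin{enumerate}
\item \emph{The mean last iterate converges to equilibrium.} This holds in null-monotone games with an interior equilibrium, and in those with polytopal action sets and a unique equilibrium. The rate is $O(t^{-1/2}\log t)$ in continuous time (Theorem~\ref{thm:cont}), and $O(t^{-1/4+\eps})$ in discrete time for every constant step-size (Theorem~\ref{thm:disc}). In a finite game with a unique equilibrium, this determines the limit law of each player's strategy (Corollary~\ref{cor:finite}).
\item \emph{The long-run distribution exists and is universal.} In continuous time, with an interior equilibrium, the joint law of play converges. The limit is carried by extreme points and its barycenter is an equilibrium. For the usual regularizers of finite games, it depends only on the game and on the shape of the noise covariance (Theorem~\ref{thm:limit}).
\item \emph{Time averages control last iterates in every finite game.} In continuous time, the mean payoff vector at time $t$ is close to its time average whenever that average has small variance (Theorem~\ref{thm:general}).
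\end{enumerate}

The closest earlier results describe where the mass goes. Bailey, Nagarajan and Piliouras \cite{BNP21} show that the time-averaged law of multiplicative weights with sampled actions and a small step concentrates on pure strategies. Engel and Piliouras \cite{EP23} show that the invariant measures of a stochastic replicator equation are carried by pure profiles. Cauvin, Legacci and Mertikopoulos \cite{CLM25} show that every player returns near pure strategies infinitely often. The first two works interpret their findings as a conflict with the Nash prediction; in our noise model, the conflict disappears at the level of each player's distribution of play.

On the positive side, time averages of noisy FTRL converge to equilibrium when the learning rate vanishes \cite{BM17}. Last-iterate guarantees in zero-sum games usually change the algorithm, for instance by optimism \cite{DP19} or by regularizing the game \cite{FMK26}. They give convergence of the iterate itself, which is stronger than convergence of its mean, and which fails for the algorithm studied here. To our knowledge, convergence of the last iterate in mean or in distribution has not been shown before for unmodified FTRL in these games.

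Our proofs borrow several ideas. The use of entropy to bound Fisher information and moments, and the logarithmic estimate by which the process forgets its starting point, are due to Nash \cite{Nas58}; see also \cite{FS86}. Volume expansion of FTRL in zero-sum games, and the resulting growth of entropy, come from \cite{CP19,CPT22}. The reduction of a diffusion with a large incompressible drift to its first integrals is known from \cite{BHN05,CKRZ08,FS24}. The main new ingredient is a scaling estimate (Lemmas~\ref{lem:scale} and~\ref{lem:scale-disc}) that passes from time averages to fixed times. It is based on a commutator with the generator of dilations, a device familiar from spectral theory \cite{Mou81}.

\section{Preliminaries}

\subsection{Continuous games}
Each player $i=1,\dots,N$ selects $x_i$ from a compact convex set $\X_i$ and has a smooth payoff function $u_i$ on $\X=\prod_i\X_i$. The payoff field $v=(v_i)_i$ is given by $v_i=\nabla_{x_i}u_i$. Only the action of a payoff vector on directions parallel to $\X$ affects learning; on a simplex, this means that a common additive constant can be discarded. We therefore identify the affine hull of $\X$ with $\R^d$, so that $\X$ has nonempty interior.

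\begin{definition}
The game is \emph{multi-affine} if each $v_i$ is independent of $x_i$ and affine in each $x_j$, $j\ne i$. It is \emph{null-monotone} \cite{LMBB25} if $\ip{v(x')-v(x)}{x'-x}=0$ for all $x,x'\in\X$.
\end{definition}

Every finite game, played in mixed strategies, is multi-affine. Null-monotone games include zero-sum matrix and polymatrix games, and bilinear min-max problems on compact convex sets. They are exactly the games with
\begin{equation}\label{eq:affine}
v(x)=Jx+\beta,\qquad J^\top=-J .
\end{equation}
To see this, fix an interior point $x^0$ and put $w(z)=v(x^0+z)-v(x^0)$. Null-monotonicity gives $\ip{w(z)}{z'}=-\ip{z}{w(z')}$, and letting $z'$ run over a basis shows that $w$ is linear and skew-symmetric. The diagonal blocks of $J$ are also Hessians, so they vanish. Hence null-monotone games are multi-affine.

\subsection{Nash equilibrium}
In a multi-affine game, the players' total gain from unilateral deviations is
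\[
\Gap(x)=\max_{x'\in\X}\ip{v(x)}{x'-x}.
\]
It vanishes exactly at the Nash equilibria, which exist by compactness.

\begin{definition}
A null-monotone game is \emph{regular} if there are $v^*\in\R^d$ and $\kappa>0$ such that $|v(x)-v^*|\le\kappa\Gap(x)$ for all $x\in\X$.
\end{definition}

\begin{lemma}\label{lem:regular}
Let the game be null-monotone.
\begin{enumerate}
\item[(a)] If it has an interior equilibrium, it is regular with $v^*=0$, and $\Gap(x)$ lies between two positive multiples of $|v(x)|$.
\item[(b)] If $\X$ is a polytope and the equilibrium $x^*$ is unique, it is regular, and $|x-x^*|$ is at most a constant multiple of $\Gap(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An interior equilibrium satisfies $v(x^*)=0$. Thus $\ip{v(x)}{x-x^*}=0$ and $\Gap(x)=\max_{x'}\ip{v(x)}{x'-x^*}$, while $\X$ is bounded and contains a ball around $x^*$.
(b) By \eqref{eq:affine}, $\Gap$ is a maximum of finitely many affine functions. Apply Hoffman's error bound \cite{Hof52} to the linear system $x\in\X$, $\Gap(x)\le0$.
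\end{proof}

Almost every zero-sum matrix game has a unique equilibrium \cite{vD91}, and is therefore regular.

\subsection{Regularized learning}
Each player has a continuous, strongly convex regularizer $h_i\colon\X_i\to\R$, and we write $h=\sum_ih_i$. Scores $y\in\R^d$ are mapped to actions by
\[
Q(y)=\argmax_{x\in\X}\,\{\ip yx-h(x)\}.
\]
The negative entropy on a simplex gives exponential weights, and the squared norm gives the Euclidean projection. We make no further assumption on $h$.

We also need the unregularized response. Let $\chi(y)=\max_{x\in\X}\ip yx$. For almost every $y$, this maximum is attained at a single point $q(y)=\nabla\chi(y)$. That point belongs to the set $\ext\X$ of extreme points, and $q(\lambda y)=q(y)$ for $\lambda>0$.

\section{The law of play in continuous time}

\subsection{A first example}
Let $u_1=-u_2=-x_1x_2$, so that $v(x)=(-x_2,x_1)$. Suppose first that actions range over all of $\R$ and $Q$ is the identity, as in \cite[Section~3.1]{LMBB25}. The dynamics are then linear, so the mean action solves the noiseless equation and rotates forever. Noise has no effect on it, because all orbits share one period.

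Now confine the actions to bounded intervals around $0$, which gives a game of matching pennies. The scores move at bounded speed, so a large orbit of size $R$ has a period of order $R$. Noise keeps changing $R$, and runs that started together fall out of phase. This suggests that the mean action should settle down even though individual runs do not.

In higher dimensions the orbits need not be periodic, and we use a symmetry instead. For large scores, $Q$ is close to $q$, and the equation $\dot y=v(q(y))$ is invariant under $y(t)\mapsto\lambda y(t/\lambda)$. If the law of the score $Y(t)$ had this symmetry exactly, we would have
\begin{equation}\label{eq:selfsim}
t\,\frac{d}{dt}\E f(Y(t))=\E\ip{Y(t)}{\nabla f(Y(t))} .
\end{equation}
For linear $f$, this says that the current mean payoff vector equals its time average. Both the noise and the regularizer break the symmetry, and our main task is to bound the resulting error in \eqref{eq:selfsim}.

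\subsection{Learning in continuous time}
We study the dynamics
\begin{equation}\label{eq:SFTRL}\tag{S-FTRL}
dY(t)=v(X(t))\,dt+\sigma\,dW(t),\qquad X(t)=Q(Y(t)),\qquad Y(0)=y_0 .
\end{equation}
Here $W$ is a standard Brownian motion and $\sigma$ is a constant matrix with $\sigma\sigma^\top$ positive definite. The noise may be arbitrarily small, and it may be correlated across actions and players. The drift is bounded and Lipschitz, so there is a unique strong solution.

\subsection{Analysis and results}
Implicit constants below may depend on the game, the regularizer, the noise and $y_0$.

\begin{theorem}[Null-monotone games]\label{thm:cont}
In a regular null-monotone game, \eqref{eq:SFTRL} satisfies, as $t\to\infty$,
\[
\Gap(\E X(t))=O(t^{-1/2}\log t)\qquad\text{and}\qquad\E\dist(X(t),\ext\X)\to0 .
\]
\end{theorem}

When there is an interior equilibrium, which is the setting of \cite[Theorem~1]{LMBB25}, we can treat the whole law of play. The equilibrium need not be unique.

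\begin{theorem}[The long-run distribution]\label{thm:limit}
Let \eqref{eq:SFTRL} be run in a null-monotone game with an interior equilibrium. Then:
\begin{enumerate}
\item[(a)] $\Gap(\E X(t))=O(t^{-1/2})$.
\item[(b)] $Y(t)/\sqrt t$ converges in distribution to a law $\rho$ with a bounded density, and $X(t)$ converges in distribution to the image $\pi$ of $\rho$ under $q$. These limits do not depend on $y_0$. The law $\pi$ is carried by $\ext\X$, and its barycenter is a Nash equilibrium.
\item[(c)] The law $\pi$ is the same for all regularizers that are constant on $\ext\X$. For these, it is also unchanged when $\sigma$ is multiplied by a positive number.
\end{enumerate}
\end{theorem}

Part (c) applies to every permutation-invariant regularizer on a simplex. In particular, exponential weights and projected gradient ascent have the same long-run distribution. The rate in part (a) cannot be improved:

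\begin{proposition}\label{prop:sharp}
Let $u_1=-u_2=-x_1x_2$ on $\X=[-2,1]\times[-1,1]$, and let $\sigma=\Id$. For every regularizer and every $y_0$, we have $\limsup_{t\to\infty}\sqrt t\,\Gap(\E X(t))>0$.
\end{proposition}

The scaling estimate behind these results needs no monotonicity. Write $\bar v(t)=t^{-1}\int_0^tv(X(s))\,ds$ and $\sd[Z]=(\E|Z-\E Z|^2)^{1/2}$.

\begin{theorem}[General finite games]\label{thm:general}
In every multi-affine game, and so in every finite game, \eqref{eq:SFTRL} satisfies
\[
\big|\E v(X(t))-\E\bar v(t)\big|=O\Big(\sqrt{\log t}\,\big(\sd[\bar v(t)]+t^{-1/2}\big)\Big).
\]
\end{theorem}

The proofs are in Appendix~\ref{app:cont}. In outline, the drift of the scores is divergence-free, so their entropy grows at a rate equal to half their Fisher information. Entropy grows only logarithmically, so the Fisher information accumulated up to time $t$ is $O(\log t)$. We show that both sources of error in \eqref{eq:selfsim} are bounded by this quantity and the variance of $f(Y(t))$. For the regularizer, this works because its contribution is the divergence of a bounded skew-symmetric matrix field.

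\section{The law of play in discrete time}

\subsection{Learning in discrete time}
Fix a null-monotone game and a step-size $\gamma>0$. The players update simultaneously:
\begin{equation}\label{eq:FTRL}\tag{FTRL}
y_{t+1}=y_t+\gamma\hat v_t,\qquad x_t=Q(y_t),\qquad\hat v_t=J_tx_t+\beta_t+\xi_t .
\end{equation}
We make the following assumptions on the feedback $\hat v_t$.
\begin{enumerate}
\item The pairs $(J_t,\beta_t)$ are i.i.d.\ with mean $(J,\beta)$. The matrix $J_t$ is skew-symmetric and almost surely bounded in norm by a constant, and $\beta_t$ has finite moments of all orders.
\item The vectors $\xi_t$ are i.i.d.\ centered Gaussians with positive definite covariance, independent of the pairs $(J_t,\beta_t)$.
\end{enumerate}
Taking $J_t=J$ gives additive noise. A random $J_t$ covers state-dependent noise that comes from drawing a new zero-sum game in each round, as in minibatch training. The Gaussian part may be arbitrarily small.

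\subsection{Analysis and results}

\begin{theorem}[Null-monotone games]\label{thm:disc}
Let \eqref{eq:FTRL} be run in a regular null-monotone game, with any regularizer, any step-size $\gamma>0$ and any initial score. Then, for every $\eps>0$,
\[
\Gap(\E x_t)=O(t^{-1/4+\eps})\qquad\text{and}\qquad\E\dist(x_t,\ext\X)\to0 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:disc}. Dilations no longer act as a change of time, and this creates additional errors. These are significant only where $Q$ varies, and the entropy bound shows that the scores spend little time there. Estimating them is what lowers the exponent from $1/2$ to $1/4$.

For finite games, we obtain the answer announced in the introduction.

\begin{corollary}[Pure play with Nash probabilities]\label{cor:finite}
Consider a finite zero-sum matrix or polymatrix game with a unique equilibrium $x^*$. Under \eqref{eq:FTRL}, for every player $i$ and every $\eps>0$,
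\[
\operatorname{Law}(x_{i,t})\ \Longrightarrow\ \sum_\alpha x^*_{i\alpha}\,\delta_{e_\alpha}
\qquad\text{and}\qquad|\E x_{i,t}-x_i^*|=O(t^{-1/4+\eps}),
\]
where $e_\alpha$ is the pure strategy $\alpha$. The same holds under \eqref{eq:SFTRL}, with rate $O(t^{-1/2}\log t)$.
\end{corollary}

\begin{proof}
The rates follow from Lemma~\ref{lem:regular}(b) and Theorems~\ref{thm:cont} and~\ref{thm:disc}. By the same theorems, every weak limit point of the law of $x_{i,t}$ is carried by the vertices of the simplex and has barycenter $x_i^*$. Only one law has these properties.
\end{proof}

\begin{remark}
If player $i$ draws an action from $x_{i,t}$, then $\E x_{i,t}$ is the law of that action. It is also the state of a large population of independent copies of the process. So an opponent who knows the game, the algorithm, $y_0$ and $t$, but observes neither the noise nor the history, gains asymptotically nothing over the value of a two-player game. We do not claim that the actions of different players become independent.
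\end{remark}

\section{Concluding remarks}

Under persistent noise, regularized learning in zero-sum games behaves very differently along trajectories and in law. A single run spends its time near pure strategies, whereas the distribution of play at a fixed large time approaches equilibrium. The noise that pushes trajectories outward also removes the oscillation of their mean.

Our results have limits. They need a nondegenerate Gaussian component, and they do not cover the general state-dependent noise of \cite{LMBB25} or the sampled-action feedback of \cite{BNP21}. Games with several equilibria, none of them interior, may fail to be regular. Convergence of the joint law is proved only in continuous time and with an interior equilibrium. Finally, we do not know whether the exponent $1/4$ in Theorem~\ref{thm:disc} can be raised to $1/2$.

\appendix
\numberwithin{equation}{section}

\section{Mirror maps and Fisher information}

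In the appendices, $C$ and $c$ are positive constants that may change from line to line. They may depend on the game, the regularizer, the noise and the step-size, but not on time or on the initial condition. We write $C_0$ when dependence on $y_0$ is allowed, and $\|Z\|_p=(\E|Z|^p)^{1/p}$.

For an invertible matrix $M$, the substitution $y\mapsto My$, $x\mapsto M^{-\top}x$ preserves pairings, gaps, skew-symmetry and strong convexity (with another modulus). We use it to make the Gaussian noise standard.

\subsection{Preliminaries}
Let $h^*(y)=\max_x\{\ip yx-h(x)\}$, and let $\mu$ be the modulus of strong convexity of $h$. The following facts are standard \cite{SS11}. The map $Q=\nabla h^*$ is $(1/\mu)$-Lipschitz. Its derivative $S=\nabla Q$ exists almost everywhere, and $0\preceq S\preceq\Id/\mu$. The divergence $D(y,z)=h^*(y+z)-h^*(y)-\ip{Q(y)}z$ is convex in $z$, and
\begin{equation}\label{eq:breg}
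\tfrac\mu2|Q(y+z)-Q(y)|^2\le D(y,z)\le\min\big\{|z|^2/(2\mu),\ \ip{Q(y+z)-Q(y)}z\big\}.
\end{equation}
Put $K(y)=\ip y{Q(y)}-h^*(y)$, so that $\nabla K(y)=S(y)y$ almost everywhere. Then
\begin{equation}\label{eq:bounded}
|h^*-\chi|\le C,\qquad|K|\le C,\qquad\chi(y)-\ip y{Q(y)}\le C .
\end{equation}
The first bound holds because $h$ is bounded. The other two follow from it, since convexity gives $-h^*(0)\le K\le\chi-h^*$.

\begin{lemma}\label{lem:gap}
In a regular null-monotone game, let $y$ be a random score and $x=Q(y)$. For every $t>0$,
\[
\Gap(\E x)\le C\big(|\E v(x)-v^*|+\E|y/t-v^*|+1/t\big).
\]
\end{lemma}

\begin{proof}
Let $x^*$ be an equilibrium. Then $v(x^*)=v^*$ and $\ip{v^*}{x'-x^*}\le0$ for all $x'\in\X$. As $v$ is affine, this gives $\Gap(\E x)\le C|\E v(x)-v^*|+\E\ip{v^*}{x^*-x}$. By \eqref{eq:bounded},
$\ip{v^*}{x^*-x}\le C|v^*-y/t|+\ip y{x^*-x}/t\le C|v^*-y/t|+C/t$.
\end{proof}

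\subsection{Estimates by Fisher information}
If $Y$ has density $p$, its entropy is $H(Y)=-\int p\log p$ and its Fisher information is $I(Y)=\E|\nabla\log p(Y)|^2=4\int|\nabla\sqrt p|^2$. Since Gaussians maximize entropy at a given variance,
\begin{equation}\label{eq:maxent}
H(Y)\le\tfrac d2\log\big(C\,\E|Y-y|^2\big)\qquad\text{for every }y\in\R^d .
\end{equation}

\begin{lemma}\label{lem:fisher}
Suppose that $I=I(Y)<\infty$. Let $z,z'\in\R^d$ and let $\phi$ be bounded and measurable. Then:
\begin{enumerate}
\item[(a)] Both $|\E\phi(Y+z)-\E\phi(Y+z')|$ and $\big|\|\phi(Y+z)\|_2-\|\phi(Y+z')\|_2\big|$ are at most $\|\phi\|_\infty|z-z'|\sqrt I$.
\item[(b)] $\E\tr S(Y)+\E|S(Y)|^2\le C\sqrt I$ and $\E D(Y,z)\le C|z|^2\sqrt I$.
\item[(c)] $\E|Q(Y)-q(Y)|\le CI^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translating $p$ by a vector of length $r$ moves $p$ by at most $r\int|\nabla p|\le r\sqrt I$ in $L^1$. It moves $\sqrt p$ by at most $r\sqrt I/2$ in $L^2$.

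(b) Integration by parts gives $\E\tr S(Y)=-\E\ip{Q(Y)}{\nabla\log p(Y)}\le C\sqrt I$, and we have $|S|^2\le\tr S/\mu$. The bound on $D$ follows from \eqref{eq:breg} and (a).

(c) Let $e$ be a unit vector and $r>0$. By convexity and \eqref{eq:bounded}, for almost every $y$,
\[
\ip{Q(y)}e\le\frac{h^*(y+re)-h^*(y)}r\le\frac{\chi(y+re)-\chi(y)+C}r\le\ip{q(y+re)}e+\frac Cr .
\]
Also $\ip{q(y+re)-q(y)}e\ge0$. So (a) gives $\E\ip{Q(Y)-q(Y)}e^+\le Cr\sqrt I+C/r$. Take $r=I^{-1/4}$ and sum over the coordinate vectors and their negatives.
\end{proof}

The next lemma uses the zero-two law of Ornstein, Sucheston and Foguel \cite{OS70,Fog71}: if $P$ is a positive contraction of $L^1$ and $\|P^2-P\|<2$, then $\|P^{n+1}-P^n\|\to0$.

\begin{lemma}\label{lem:pure}
Let $Y_t$ be a time-homogeneous Markov process on $\R^d$, in discrete or continuous time, with transition densities $P_s(y,\cdot)$. Assume that:
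\begin{enumerate}
\item[(i)] for each $s>0$ there is $c_s>0$ such that, for all $y$, $P_s(y,\cdot)\ge c_s$ on the unit ball around $y$;
\item[(ii)] the average of $I(P_s(y,\cdot))$ over $s\in[1,L]$ tends to $0$ as $L\to\infty$, uniformly in $y$.
\end{enumerate}
Then $\E|Q(Y_t)-q(Y_t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By (i), $\|P_{2s}-P_s\|<2$ as operators on $L^1$. The zero-two law and the contraction property then show that the laws of $Y_{t+s}$ and $Y_t$ merge in total variation as $t\to\infty$, for each fixed $s$. Put $\phi=|Q-q|$, a bounded function. For fixed $L$, it follows that $\E\phi(Y_t)$ differs by $o(1)$ from the average of $\E\phi(Y_{t+s})$ over $s\in[1,L]$. Condition on $Y_t$ and use Lemma~\ref{lem:fisher}(c), Jensen's inequality and (ii). This shows that the average tends to $0$ as $L\to\infty$, uniformly in $t$.
\end{proof}

Finally, we record Kac's moment bound. Let $\phi\ge0$, and let $A$ be $\int_0^t\phi(Y_s)\,ds$ or $\sum_{k<t}\phi(Y_k)$. For every integer $p\ge1$,
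\begin{equation}\label{eq:kac}
\sup\nolimits_y\E_yA\le a\quad\Longrightarrow\quad\sup\nolimits_y\E_yA^p\le p!\,a^p .
\end{equation}
This follows by expanding $A^p$, ordering the $p$ times, and applying the Markov property from the last time to the first.

\section{Analysis and results in continuous time}\label{app:cont}

\subsection{General properties of the dynamics}
Let the game be multi-affine and put $b=v\circ Q$. We allow any initial law with a finite second moment, and we write $m_t=\sup_{s\le t}\E|Y(s)|^2$.

\para{Smoothing}
To justify the calculations, replace each $h_i^*$ by its convolution with a smooth compactly supported probability kernel of small width. The new map $Q=\nabla h^*$ takes values in $\X$ and has bounded derivatives of all orders. It satisfies \eqref{eq:bounded} uniformly in the width. As the width tends to $0$, $Q$ converges uniformly, so the processes converge in $L^2$ on bounded time intervals by Gr\"onwall's lemma.

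Each estimate derived in this way concerns moments, expectations of continuous functions, or upper bounds on Fisher information or total variation distance. Its constants do not depend on the width, so it passes to the limit (by lower semicontinuity in the last two cases).

\para{Structure of the drift}
Since $b_i$ does not depend on $y_i$, we have $\dv b=0$. We also claim that
\begin{equation}\label{eq:psi}
\nabla b(y)\,y=\dv\Psi(y)\quad\text{for a bounded skew-symmetric matrix field }\Psi,
\end{equation}
where the divergence is taken row by row. For $i\ne j$, let $A_{ij}$ be the Jacobian of $v_i$ with respect to $x_j$, evaluated at $Q(y)$. It depends on neither $y_i$ nor $y_j$. Let $K_j(y_j)$ be the function $K$ of player $j$. Then $(\nabla b(y)y)_i=\sum_{j\ne i}A_{ij}\nabla K_j$. So \eqref{eq:psi} holds with blocks $\Psi_{ii}=0$ and $\Psi_{ij}=K_jA_{ij}-K_iA_{ji}^\top$.

Both properties survive linear changes of coordinates, under which $\Psi$ becomes $M\Psi M^\top$. We may therefore assume that $\sigma=\Id$. The generator is then $\Lg=\ip b\nabla+\frac12\Delta$.

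\para{Entropy}
Let $p_s$ be the density of $Y(s)$, and write $H_s=H(Y(s))$ and $I_s=I(Y(s))$. For a divergence-free drift, Nash's bound
\begin{equation}\label{eq:nash}
\|p_s\|_\infty\le Cs^{-d/2}
\end{equation}
holds with a constant that depends only on $d$ \cite{Nas58,CL95}. Hence $H_s\ge\frac d2\log s-C$. In the Fokker--Planck equation, the drift contributes nothing to $dH_s/ds$, so $dH_s/ds=I_s/2$. Together with \eqref{eq:maxent}, this gives
\begin{equation}\label{eq:entropy}
\int_a^tI_s\,ds\le d\log\big(C\,\E|Y(t)-y|^2/a\big)\qquad(0<a<t,\ y\in\R^d).
\end{equation}
Since $b$ is bounded, taking $y=y_0$ shows that $\int_1^tI_s\,ds\le C\log t$ for $t\ge2$, uniformly in $y_0$. This is condition (ii) of Lemma~\ref{lem:pure}. Condition (i) follows from Aronson's Gaussian lower bound for bounded drifts \cite{Aro68}. Therefore
\begin{equation}\label{eq:pure}
\E|X(t)-q(Y(t))|\to0 .
\end{equation}

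\subsection{The scaling estimate}

\begin{lemma}\label{lem:scale}
Let $f$ be smooth, with bounded derivatives of every order at least one, and let $0<2a\le t$. Then
\[
\Big|\big(t-\tfrac32a\big)\,\E\Lg f(Y(t))-\E\ip{Y(t)}{\nabla f(Y(t))}\Big|
\le C\sd[f(Y(t))]\Big(\sqrt{m_{2a}/a}+\sqrt{\log(Cm_t/a)}\Big).
\]
\end{lemma}

\begin{proof}
Let $g_s(y)=\E[f(Y(t))\mid Y(s)=y]$, so that $\partial_sg_s=-\Lg g_s$. It\^o's isometry gives
\begin{equation}\label{eq:isometry}
\int_0^t\E|\nabla g_s(Y(s))|^2\,ds\le\sd[f(Y(t))]^2 .
\end{equation}
For the generator of dilations $\mathcal Dg=\ip y{\nabla g}$, direct differentiation gives
\[
\Lg\mathcal Dg-\mathcal D\Lg g=\Lg g+\tfrac12\Delta g-\ip{\nabla b(y)y}{\nabla g}.
\]
Put $e_s=\E\mathcal Dg_s(Y(s))$. By It\^o's formula, $de_s/ds$ is the expectation of this commutator applied to $g_s$ and evaluated at $Y(s)$.

The first term is $\E\Lg g_s(Y(s))=\E\Lg f(Y(t))$, because $\Lg$ commutes with its semigroup. Integrate the other two terms by parts, using \eqref{eq:psi}. The second derivatives of $g_s$ in the last term cancel, since $\Psi$ is skew-symmetric. We obtain
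\[
\frac{de_s}{ds}=\E\Lg f(Y(t))+\E\big[\ip{\nabla g_s}{(\Psi-\tfrac12\Id)\nabla\log p_s}(Y(s))\big].
\]
Integrate over $[s,t]$, where $s\in[a,2a]$. By Cauchy--Schwarz and \eqref{eq:isometry},
\[
\big|e_t-(t-s)\E\Lg f(Y(t))\big|\le|e_s|+C\sd[f(Y(t))]\Big(\int_a^tI_r\,dr\Big)^{1/2}.
\]
Now average over $s\in[a,2a]$. We have $|e_s|\le\sqrt{m_{2a}}\,\|\nabla g_s(Y(s))\|_2$, so by \eqref{eq:isometry} the average of $|e_s|$ is at most $\sqrt{m_{2a}/a}\,\sd[f(Y(t))]$. An application of \eqref{eq:entropy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:scale} to the coordinate functions, with $a=1$. Since $m_2\le C_0$ and $m_t\le C_0t^2$, we get
\[
|t\,\E v(X(t))-\E Y(t)|\le C+C_0\sqrt{\log t}\,\sd[Y(t)]\qquad(t\ge2).
\]
The claim follows from $Y(t)=y_0+t\bar v(t)+W(t)$.
\end{proof}

\subsection{The null-monotone case}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
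Let $\bar X(t)=t^{-1}\int_0^tX(s)\,ds$. By \eqref{eq:affine}, both $v(x)$ and $\ip{v(x)}x=\ip\beta x$ are affine in $x$. Hence $\bar v(t)=v(\bar X(t))$, and
\[
t\Gap(\bar X(t))=\max_{x'\in\X}\int_0^t\ip{v(X(s))}{x'-X(s)}\,ds .
\]
By \eqref{eq:bounded}, the term containing $x'$ is $\ip{Y(t)-y_0-W(t)}{x'}\le h^*(Y(t))+C_0+C|W(t)|$. Applying It\^o's formula to $h^*(Y(t))$, we obtain
\[
t\Gap(\bar X(t))\le C_0+C|W(t)|+\int_0^t\ip{X(s)}{dW(s)}+\frac12\int_0^t\tr S(Y(s))\,ds .
\]
By Lemma~\ref{lem:fisher}(b) and \eqref{eq:entropy}, the last integral has mean at most $C+C\int_1^t\sqrt{I_s}\,ds\le C\sqrt{t\log t}$, uniformly in $y_0$. By \eqref{eq:kac}, its $L^2$ norm satisfies the same bound. The two martingale terms have $L^2$ norm at most $C\sqrt t$. Regularity now yields
\[
\|\bar v(t)-v^*\|_2+\|Y(t)/t-v^*\|_2\le C_0\sqrt{\log t/t}\qquad(t\ge2).
\]
Theorem~\ref{thm:general} then gives $|\E v(X(t))-v^*|\le C_0t^{-1/2}\log t$, and Lemma~\ref{lem:gap} proves the first claim. The second claim follows from \eqref{eq:pure}.
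\end{proof}

\subsection{The long-run distribution}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Translate $\X$ so that the origin is an interior equilibrium. Then $v(x)=Jx$ and $c|y|\le\chi(y)\le C|y|$. Let $F=h^*+\text{const}$, with the constant chosen so that $\chi+1\le F\le\chi+C$. Since $b=J\nabla F$, we have $\ip b{\nabla F}=0$. Steps 1 and 2 use the smoothing described above.

\para{Step 1: Diffusive growth and the sharp rate}
Let $M_s=\|F(Y(s))\|_2$. Then
\[
\frac d{ds}M_s^2=\tfrac12\E\Delta(F^2)(Y(s))=-\E\big[F\ip{\nabla F}{\nabla\log p_s}(Y(s))\big]\le CM_s\sqrt{I_s},
\]
so $dM_s/ds\le C\sqrt{I_s}$. Put $M^*=\sup_{s\le t}M_s$, which is finite. Apply Cauchy--Schwarz and \eqref{eq:entropy} on each interval $[2^{-j}t,2^{1-j}t]$ to get
\[
M^*\le M_0+C\sum_{j\ge1}\Big(2^{-j}t\,\log\frac{C2^j(M^*)^2}t\Big)^{1/2}
\le M_0+C\sqrt t\,\Big(1+\sqrt{\log^+(M^*/\sqrt t)}\Big).
\]
It follows that $M^*\le C(M_0+\sqrt t)$, and so
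\begin{equation}\label{eq:moment}
m_t\le C(1+m_0+t).
\end{equation}
Lemma~\ref{lem:scale} with $a=t/4$ now gives
\begin{equation}\label{eq:sharp}
t\,|\E\Lg f(Y(t))|\le C\,\big|\E\ip{Y(t)}{\nabla f(Y(t))}\big|+C\sd[f(Y(t))]\qquad(t\ge1+m_0).
\end{equation}
For linear $f$, this yields $|\E v(X(t))|\le C_0t^{-1/2}$. Part (a) follows from Lemma~\ref{lem:regular}(a).

\para{Step 2: Overlap at the diffusive scale}
For $R\ge1$, let $Z_R(\tau)=Y(R^2\tau)/R$. This process has standard noise and drift $RJ\nabla F_R$, where $F_R(z)=F(Rz)/R$. Note that $|\nabla F_R|\le C$ and $|F_R-\chi|\le C$. We claim that for every $m$ there is $\theta_m>0$, independent of $R$, with the following property:
\begin{quote}
If two initial laws for $Z_R$ have second moments at most $m$, then the corresponding laws of $Z_R(1)$ are within $1-\theta_m$ in total variation.
\end{quote}
In this step only, constants may depend on $m$.

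Let $n_\tau$ be the density of $Z_R(\tau)$, and let $\nu$ be the probability measure proportional to $e^{-F_R(z)}dz$. The log-concave measure $e^{-\chi(z)}dz$ satisfies a Poincar\'e inequality \cite{Bob99}. Its density is comparable to that of $\nu$, so $\nu$ satisfies one too, uniformly in $R$.

For $\tau\in[1/2,1]$, \eqref{eq:nash} and \eqref{eq:moment} show that $n_\tau\le C$ and that $n_\tau$ puts mass at least $1/2$ on a fixed ball. Hence $\nu\{n_\tau\ge c_1\}\ge c_1$ for some $c_1>0$.

For $\eta\in(0,1)$, put $\ell=\log(n_\tau+\eta)$ and $G(\tau)=\int\ell\,d\nu$. The field $e^{-F_R}J\nabla F_R$ is divergence-free, so the drift does not contribute to $G'$. Integration by parts gives
\[
G'=\frac12\int\big(|\nabla\ell|^2+\ip{\nabla\ell}{\nabla F_R}\big)\,d\nu
\ge\frac14\int|\nabla\ell|^2d\nu-C
\ge c\,\big((\log c_1-G)^+\big)^2-C .
\]
The last inequality uses the Poincar\'e inequality and the fact that $\ell\ge\log c_1$ on a set of measure at least $c_1$. Comparison with the Riccati equation yields
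\[
\log c_1-G(\tau)\le\frac1{c(\tau-1/2)}+\sqrt{C/c}\qquad(1/2<\tau\le1).
\]
So $G(1)\ge-C$, uniformly in $\eta$. Since $\ell\le C$, Markov's inequality shows that $n_1\ge c$ on a subset of the unit ball that fills at least two thirds of it. Any two such subsets share a third of the ball, and the claim follows.

\para{Step 3: Forgetting the initial condition}
Take two initial laws with second moments at most $r^2$, where $r\ge1$. Let $p_t,p'_t$ be the corresponding densities of $Y(t)$. Their total variation distance $a_t=\int(p_t-p'_t)^+$ is nonincreasing.

Suppose that $t\ge r^2$ and $a_t\ge\delta$. The probability densities $(p_t-p_t')^+/a_t$ and $(p_t-p_t')^-/a_t$ are dominated by $p_t/\delta$ and $p'_t/\delta$. By \eqref{eq:moment}, their second moments are at most $Ct/\delta$. Use them as initial laws in Step 2, with $R=\sqrt t$. This gives $a_{2t}\le(1-\theta_{C/\delta})a_t$. By iteration, for every $\delta>0$ there is $L_\delta\ge4$ such that
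\begin{equation}\label{eq:forget}
a_t\le\delta\qquad\text{for all }t\ge L_\delta r^2 .
\end{equation}

\para{Step 4: The limit for smooth initial data}
Let $Z_R(0)$ have a smooth, compactly supported density $\varphi$ with second moment at most $1/4$. Fix $\psi\in C_c^\infty(\R^d)$ and put $\alpha_R(\tau)=\E\psi(Z_R(\tau))$. We show that $\alpha_R(1)$ converges as $R\to\infty$.

The drift of $Z_R$ is $RJq+J\nabla k_R$, where $k_R(z)=h^*(Rz)-\chi(Rz)$. The functions $k_R$ are uniformly bounded. Wherever $q(z)$ is the unique maximizer, we have
\[
k_R(z)=\max_{x\in\X}\big\{R(\ip zx-\chi(z))-h(x)\big\}\longrightarrow k_\infty(z):=-h(q(z)).
\]
For $\lambda>0$, let $w_R=\int_0^\infty e^{-\lambda\tau}n_\tau\,d\tau$. This is the $H^1$ solution of the resolvent equation for the forward operator. After an integration by parts in the term containing $k_R$, that equation reads
\begin{equation}\label{eq:resolvent}
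\int\Big(\lambda w_Rg+\tfrac12\ip{\nabla w_R}{\nabla g}+k_R\ip{J\nabla w_R}{\nabla g}\Big)-R\int w_R\ip{Jq}{\nabla g}=\int\varphi g
\quad\text{for all }g\in H^1 .
\end{equation}
The field $Jq$ is bounded and divergence-free, and $J$ is skew-symmetric. So for $g=w_R$ the two terms containing $J$ vanish, and $w_R$ is bounded in $H^1$.

Let $w$ be a weak limit point. Dividing \eqref{eq:resolvent} by $R$ shows that $w$ belongs to
\[
\mathcal V=\{g\in H^1:\ip{Jq}{\nabla g}=0\text{ a.e.}\}.
\]
For $g\in\mathcal V$, the term with the factor $R$ vanishes, and $k_R\nabla g\to k_\infty\nabla g$ in $L^2$. Therefore
\begin{equation}\label{eq:limit}
\int\Big(\lambda wg+\tfrac12\ip{\nabla w}{\nabla g}+k_\infty\ip{J\nabla w}{\nabla g}\Big)=\int\varphi g\qquad\text{for all }g\in\mathcal V .
\end{equation}
This problem has at most one solution in $\mathcal V$, as one sees by testing with the difference of two solutions. Hence $w_R$ converges weakly, and the Laplace transforms $\int w_R\psi$ of the functions $\alpha_R$ converge for every $\lambda>0$.

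Since the $\alpha_R$ are uniformly bounded, they converge weak-$*$ in $L^\infty(0,\infty)$. Now apply \eqref{eq:sharp} to $f=\psi(\cdot/R)$. For $R\ge2$ and $\tau\in[1/2,2]$, we have $R^2\tau\ge1+m_0$, so $|\alpha_R'(\tau)|$ is bounded uniformly in $R$ and $\tau$. The convergence is therefore uniform on $[1/2,2]$, and in particular $\alpha_R(1)$ converges.

\para{Step 5: Conclusion}
Given $\delta>0$, choose $\varphi$ with second moment at most $1/L_\delta$. For large $R$, apply \eqref{eq:forget} with $r^2=R^2/L_\delta$. It shows that the process started at $y_0$ satisfies
\[
|\E\psi(Y(R^2)/R)-\alpha_R(1)|\le2\delta\|\psi\|_\infty .
\]
As $\delta$ is arbitrary, $\E\psi(Y(t)/\sqrt t)$ converges to a limit that does not depend on $y_0$. By \eqref{eq:moment} and \eqref{eq:nash}, $Y(t)/\sqrt t$ converges in distribution to a law $\rho$ with a bounded density.

The map $q$ is continuous almost everywhere, so $q(Y(t))=q(Y(t)/\sqrt t)$ converges in distribution to $\pi$. By \eqref{eq:pure}, so does $X(t)$. The barycenter of $\pi$ is $\lim_t\E X(t)$, which is an equilibrium by part (a). This proves (b).

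For (c), suppose that $h$ is constant on $\ext\X$. Then $k_\infty$ is constant, and the term containing it drops out of \eqref{eq:limit}, because $\int\ip{J\nabla w}{\nabla g}=0$ on $H^1$. What remains depends on the model only through $\mathcal V$. Two models with the same $\mathcal V$ can be compared using a common $\varphi$, so they have the same $\rho$. Finally, multiplying the noise by $r>0$ and dividing the scores by $r$ amounts to replacing $(J,h)$ by $(J/r,h/r)$. This changes neither $\mathcal V$ nor $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that $\Gap(\E X(t))=o(t^{-1/2})$. Lemma~\ref{lem:regular}(a) gives $\E v(X(t))=o(t^{-1/2})$, and so $\E Y(t)=o(\sqrt t)$. By \eqref{eq:moment}, the limit law $\rho$ then has mean zero.

On the other hand, apply \eqref{eq:sharp} to $f=\psi(\cdot/\sqrt t)$, divide by $\sqrt t$, and let $t\to\infty$. Using \eqref{eq:pure}, we get $\int\ip{Jq}{\nabla\psi}\,d\rho=0$ for all $\psi\in C_c^\infty(\R^2)$. Here $\chi(z)=\max\{z_1,-2z_1\}+|z_2|$. In each quadrant, $Jq$ is a nonzero constant vector tangent to the level sets of $\chi$, so the density of $\rho$ is a function of $\chi$ there. Across each half-axis, the normal component of $Jq$ is continuous and nonzero, so these four functions agree.

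The mean of $\rho$ is therefore a positive multiple of $\int_{\{\chi\le1\}}z\,dz$. The set $\{\chi\le1\}$ is the quadrilateral with vertices $(1,0)$, $(-\frac12,0)$ and $(0,\pm1)$, so this integral equals $(\frac14,0)$. This is a contradiction.
\end{proof}

\section{Analysis and results in discrete time}\label{app:disc}

We now prove Theorem~\ref{thm:disc}. Dividing the scores and the regularizer by $\gamma$, and then changing coordinates, we may assume that $\gamma=1$ and that $\xi_t$ is a standard Gaussian. Let $\Lambda$ be an almost sure bound on $\|J_t\|$, and write
\[
W_k=y_k+J_kQ(y_k)+\beta_k,\qquad y_{k+1}=W_k+\xi_k,\qquad I_k=I(y_k).
\]
For $k\ge1$, we have $I_k\le I(\xi_0)=d$. No smoothing of $Q$ is needed in this appendix.

\para{Step 1: Entropy}
For fixed $(J_k,\beta_k)$, consider the Lipschitz map $T(y)=y+J_kQ(y)+\beta_k$. It is injective. Indeed, if $T(y)=T(y')$, then $\ip{y-y'}{Q(y)-Q(y')}=0$ by skew-symmetry. By \eqref{eq:breg}, this forces $Q(y)=Q(y')$, and hence $y=y'$. Its Jacobian determinant is
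\[
\det(\Id+J_kS)=\det(\Id+S^{1/2}J_kS^{1/2})\ge1,
\]
because $S^{1/2}J_kS^{1/2}$ is skew-symmetric. Changing variables, and using that conditioning reduces entropy, we get $H(W_k)\ge H(W_k\mid J_k,\beta_k)\ge H(y_k)$ for $k\ge1$.

By de Bruijn's identity \cite{Bar86}, the derivative of $s\mapsto H(W_k+\sqrt s\,\xi_k)$ is $\frac12I(W_k+\sqrt s\,\xi_k)$, which is nonincreasing in $s$. Also $H(W_k+\sqrt s\,\xi_k)\ge H(W_k)$. Hence
\[
I_{k+1}\le2\big(H(y_{k+1})-H(W_k)\big)\le2\big(H(y_{k+1})-H(y_k)\big).
\]
We have $H(y_1)\ge H(\xi_0)$ and $\E|y_t-y_0|^2\le Ct^2$. Summing and using \eqref{eq:maxent},
\begin{equation}\label{eq:entropy-disc}
\sum_{k=1}^tI_k\le C\log t\qquad(t\ge2),\quad\text{uniformly in }y_0 .
\end{equation}
This is condition (ii) of Lemma~\ref{lem:pure}. Condition (i) holds because $J_kQ$ is bounded, $|\beta_k|\le C$ with probability at least $1/2$, and $\xi_k$ is Gaussian. This proves the second claim of the theorem.

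\para{Step 2: Concentration of the scores}
Put $\bar D(y)=\E D(y,J_0Q(y)+\beta_0+\xi_0)$, which is bounded by \eqref{eq:breg}. All values of $J_0Q(y)$ lie in a fixed cube, with vertices $z_j$. Since $D$ is nonnegative and convex in its second argument, $\bar D(y)\le\sum_j\E D(y,z_j+\beta_0+\xi_0)$. Lemma~\ref{lem:fisher}(b) and \eqref{eq:breg} then give
\begin{equation}\label{eq:move}
\tfrac\mu2\,\E|x_{k+1}-x_k|^2\le\E\bar D(y_k)\le C\sqrt{I_k}\qquad(k\ge1).
\end{equation}
By \eqref{eq:entropy-disc} and \eqref{eq:kac}, it follows that $\|\sum_{k<t}\bar D(y_k)\|_p\le C_p\sqrt{t\log t}$ for every $p$.

Let $U_k=\hat v_k-v(x_k)$ and $\bar x_t=t^{-1}\sum_{k<t}x_k$. We have the identity
\[
h^*(y_t)-h^*(y_0)=\sum_{k<t}\big(\ip{v(x_k)+U_k}{x_k}+D(y_k,\hat v_k)\big).
\]
Using it in place of It\^o's formula in the proof of Theorem~\ref{thm:cont}, we obtain
\[
t\Gap(\bar x_t)\le C_0+C\Big|\sum_{k<t}U_k\Big|+\sum_{k<t}\ip{U_k}{x_k}+\sum_{k<t}\big(D(y_k,\hat v_k)-\bar D(y_k)\big)+\sum_{k<t}\bar D(y_k).
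\]
The first three sums are martingales whose increments have uniformly bounded moments of every order. By Burkholder's inequality, their $L^p$ norms are at most $C_p\sqrt t$. Since $y_t=y_0+tv(\bar x_t)+\sum_{k<t}U_k$, regularity gives
\begin{equation}\label{eq:conc}
\|y_t-tv^*\|_p=O\big(\sqrt{t\log t}\big)\qquad\text{for every }p .
\end{equation}

\para{Step 3: The scaling estimate}
The discrete counterpart of Lemma~\ref{lem:scale} is the following.

\begin{lemma}\label{lem:scale-disc}
For every bounded Lipschitz function $f$ and every $t\ge2$,
\[
\Big|t\,\E[f(y_{t+1})-f(y_t)]-\E\ip{y_t}{\nabla f(y_t)}\Big|\le C_0\|f\|_\infty\,t^{1/4}\log t .
\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|_\infty\le1$. For $1\le k\le t$, put
\[
g_k(y)=\E[f(y_t)\mid y_k=y],\qquad e_k=\E\ip{y_k}{\nabla g_k(y_k)},\qquad\Theta=\E[f(y_{t+1})-f(y_t)].
\]
For $k<t$, Gaussian smoothing makes $g_k$ Lipschitz with constant at most $C$. Hence $|e_1|\le C_0$. Define
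\[
\epsilon_k=\E g_{k+1}(y_{k+1})^2-\E g_k(y_k)^2\ge0,\qquad\lambda_k=\sqrt{\epsilon_k}+\sqrt{I_k}.
\]
The $\epsilon_k$ telescope, so $\sum_{k<t}\lambda_k^2\le C\log t$ by \eqref{eq:entropy-disc}. We will prove that
\begin{equation}\label{eq:onestep}
|e_{k+1}-e_k-\Theta|\le CI_k^{1/4}\lambda_k\qquad(1\le k<t).
\end{equation}
This suffices. Indeed, $|\Theta|\le2$, and Cauchy--Schwarz with \eqref{eq:entropy-disc} gives
\[
\sum_{k<t}I_k^{1/4}\lambda_k\le\Big(\sum_{k<t}\sqrt{I_k}\Big)^{1/2}\Big(\sum_{k<t}\lambda_k^2\Big)^{1/2}\le C(t\log t)^{1/4}(\log t)^{1/2}.
\]

Fix $k$. Write $Y=y_k$, let $p$ be its density, and let $\Gamma(w)=\E g_{k+1}(w+\xi_k)$. We write $A\approx B$ if $|A-B|\le CI_k^{1/4}\lambda_k$. By Lemma~\ref{lem:fisher}(b) and $I_k\le d$,
\begin{equation}\label{eq:small}
\big\|\,|S(Y)|+|\nabla\log p(Y)|\,\big\|_2\le CI_k^{1/4}.
\end{equation}

\smallskip\emph{(i) The size of the derivatives of $\Gamma$.}
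Let $r_0=2\Lambda\max_{x\in\X}|x|$ and
\[
\Phi(y)=\sup_{|z|\le r_0}\big(|\nabla\Gamma(y+z)|+|\nabla^2\Gamma(y+z)|\big),
\]
so that $\Phi\le C$. Let $n$ be the standard Gaussian density. For $j=1,2$,
\[
\nabla^j\Gamma(w+z)=\int\big(g_{k+1}(w+\eta)-\Gamma(w)\big)\,\nabla_z^jn(\eta-z)\,d\eta .
\]
For $|z|\le2r_0$, Cauchy--Schwarz bounds this by $C\sqrt{V(w)}$, where $V(w)$ is the variance of $g_{k+1}(w+\xi_k)$. Since $|W_k-Y-\beta_k|\le r_0$, we get $\E\Phi(Y+\beta_k)^2\le C\,\E V(W_k)\le C\epsilon_k$.

The vector $\beta_k$ is independent of $Y$. Apply Lemma~\ref{lem:fisher}(a) to $\Phi$, and average over $z'$ drawn from the law of $\beta_k$. This yields
\begin{equation}\label{eq:Phi}
\|\Phi(Y+z)\|_2\le C(1+|z|)\lambda_k\qquad\text{for every }z\in\R^d .
\end{equation}

\smallskip\emph{(ii) Second derivatives are negligible.}
Call a random field $a(y)=AQ(y)+z$ \emph{admissible} if $\|A\|\le2\Lambda$ and the moments of $z$ are bounded by constants independent of $k$ and $t$. Let $a,w,w'$ be admissible, with coefficients jointly independent of $Y$. We claim that
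\begin{equation}\label{eq:second}
\E\ip{w(Y)}{\nabla^2\Gamma(Y+a(Y))\,w'(Y)}\approx0 .
\end{equation}
Condition on the coefficients and put $N(y)=\nabla\Gamma(y+a(y))$. By the chain rule,
\[
\nabla^2\Gamma(y+a(y))=\nabla N(y)-\nabla^2\Gamma(y+a(y))\,AS(y).
\]
For the first term on the right, integration by parts gives
\[
\E\ip w{\nabla N\,w'}=-\sum_{i,j}\E\big[N_i\big(\partial_j(w_iw'_j)+w_iw'_j\,\partial_j\log p\big)\big].
\]
The derivatives of $w$ and $w'$ are bounded by $C|S|$. Let $z_a,z_w,z_{w'}$ be the constant parts of the three fields. Then both terms contribute at most
\[
C(1+|z_w|)(1+|z_{w'}|)\,\E\big[\Phi(Y+z_a)\big(|S(Y)|+|\nabla\log p(Y)|\big)\big].
\]
Now use \eqref{eq:small} and \eqref{eq:Phi}, and average over the coefficients. This proves \eqref{eq:second}. By Taylor's formula with integral remainder, it follows that
\begin{equation}\label{eq:taylor}
\begin{gathered}
\E\Gamma(Y+a)\approx\E\Gamma(Y)+\E\ip a{\nabla\Gamma(Y)},\\
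\E\ip w{\nabla\Gamma(Y+a)}\approx\E\ip w{\nabla\Gamma(Y)},\qquad\E\Delta\Gamma(Y+a)\approx0,
\end{gathered}
\end{equation}
where $a$ and $w$ are evaluated at $Y$.

\smallskip\emph{(iii) The time increment.}
Put $b=J_kQ(Y)+\beta_k$ and $b'=J_{k+1}Q(Y)+\beta_{k+1}$. Since the chain is time-homogeneous,
\[
\Theta=\E g_{k+1}(y_{k+2})-\E g_{k+1}(y_{k+1})=\E\Gamma(W_{k+1})-\E\Gamma(W_k).
\]
Here $W_k=Y+b$ and $W_{k+1}=Y+b+\xi_k+b'+J_{k+1}(x_{k+1}-x_k)$. Dropping the last summand changes $\Gamma(W_{k+1})$ by at most
\[
\Lambda\,|x_{k+1}-x_k|\,\Phi(Y+\beta_k+\xi_k+\beta_{k+1}).
\]
The mean of this quantity is $\approx0$, by Cauchy--Schwarz, \eqref{eq:move} and \eqref{eq:Phi}. Applying \eqref{eq:taylor} to the fields $b+\xi_k+b'$ and $b$, we find
\begin{equation}\label{eq:time}
\Theta\approx\E\ip{\xi_k+b'}{\nabla\Gamma(Y)}=\E\ip{v(Q(Y))}{\nabla\Gamma(Y)} .
\end{equation}

\smallskip\emph{(iv) The dilation increment.}
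We have $g_k(y)=\E\Gamma(y+J_kQ(y)+\beta_k)$ and $S(y)y=\nabla K(y)$. The chain rule and Gaussian integration by parts give, respectively,
\[
e_k=\E\ip{Y+J_k\nabla K(Y)}{\nabla\Gamma(W_k)},\qquad e_{k+1}=\E\ip{W_k}{\nabla\Gamma(W_k)}+\E\Delta\Gamma(W_k).
\]
Condition on $(J_k,\beta_k)$ and integrate the term containing $K$ by parts:
\begin{multline*}
\E\ip{J_k\nabla K(Y)}{\nabla\Gamma(W_k)}\\
=-\E\Big[K(Y)\Big(\tr\big[J_k^\top\nabla^2\Gamma(W_k)(\Id+J_kS(Y))\big]+\ip{J_k^\top\nabla\Gamma(W_k)}{\nabla\log p(Y)}\Big)\Big].
\end{multline*}
By skew-symmetry, $\tr[J_k^\top\nabla^2\Gamma]=0$. As $K$ is bounded, what remains is at most
\[
C\,\E\big[\Phi(Y+\beta_k)\big(|S(Y)|+|\nabla\log p(Y)|\big)\big]\approx0 .
\]
Therefore, by \eqref{eq:taylor},
\[
e_{k+1}-e_k\approx\E\ip b{\nabla\Gamma(Y+b)}\approx\E\ip{v(Q(Y))}{\nabla\Gamma(Y)} .
\]
Comparing this with \eqref{eq:time} proves \eqref{eq:onestep}.
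\end{proof}

\para{Step 4: Conclusion}
Fix a unit vector $e$ and $\eps>0$, and let $r=t^{1/2+\eps/2}$. Let $f(y)$ be the number $\ip{y-tv^*}e$ truncated to the interval $[-r,r]$.

By \eqref{eq:conc}, both $y_t$ and $y_{t+1}$ lie at distance less than $r$ from $tv^*$, except on an event whose probability decays faster than any power of $t$. Outside that event, $f(y_{t+1})-f(y_t)=\ip{\hat v_t}e$ and $\nabla f(y_t)=e$. By Cauchy--Schwarz, the exceptional event contributes $o(1)$ to the left side of Lemma~\ref{lem:scale-disc}. Hence
\[
t\ip{\E v(x_t)}e=\ip{\E y_t}e+O\big(rt^{1/4}\log t\big).
\]
Divide by $t$ and use \eqref{eq:conc} once more to get $|\E v(x_t)-v^*|=O(t^{-1/4+\eps})$. Lemma~\ref{lem:gap} now gives $\Gap(\E x_t)=O(t^{-1/4+\eps})$, which completes the proof of Theorem~\ref{thm:disc}.\qed

\end{document}
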